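\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\def\R{{\mathbb R}}
\def\Sph{{\mathbb S^{n-1}}}
\def\Z{{\mathcal Z^n}}
\def\f{{\varphi}}
\def\eps{{\varepsilon}}
\def\irn{\int_{\R^n}}

\begin{document}

\title{RADIAL SYMMETRY AND POSITIVITY OF RELLICH-SOBOLEV EXTREMALS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\small
\noindent{\bf Abstract.}
Musina proved that extremals for the Rellich-Sobolev inequality with energy
$\int|x|^\alpha|\Delta u|^p dx$ have constant sign if $2p-n<\alpha<np-n$.
We prove that they are radially symmetric in an explicit region that includes
increasing weights, where Schwarz symmetrization does not apply. For $p=2$ and $n\ge5$
we find exactly the exponents $\alpha$ in this interval for which symmetry holds for every
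subcritical power. For every $p>1$ we also extend the constant sign property
beyond both ends of the interval.
\normalsize

\section{Introduction and main results}

Fix a dimension $n\ge3$, exponents $1<p<q<\infty$ and $\alpha\in\R$. We put
$$
\beta=n-q\,\frac{n-2p+\alpha}{p}~,\qquad
\eps=\frac\alpha p+\frac\beta q=2-\frac np+\frac nq~,
$$
and we always require $\eps\ge0$. We call $q$ {\em subcritical} if $\eps>0$.
Otherwise $n>2p$ and $q=p^{**}=\frac{np}{n-2p}$. We study the extremals for
\begin{equation}\label{eq:S}
S_{p,q}(\alpha)=\inf_{u\ne0}\frac{\displaystyle\irn|x|^\alpha|\Delta u|^pdx}
{\displaystyle\Big(\irn|x|^{-\beta}|u|^qdx\Big)^{p/q}}~.
\end{equation}
Here $u$ varies in $\mathcal D^{2,p}(\R^n;|x|^\alpha dx)$, the space of functions in
$L^p(\R^n;|x|^{\alpha-2p}dx)$ whose distributional Laplacian on $\R^n\setminus\{0\}$ is in
$L^p(\R^n;|x|^{\alpha}dx)$. The infimum over radial functions is denoted by
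$S^{\rm rad}_{p,q}(\alpha)$. The Kelvin transform identifies the problems for $\alpha$ and for
$$\hat\alpha=2p+n(p-2)-\alpha.$$

By \cite[Theorem 1.3]{Mrad}, $S^{\rm rad}_{p,q}(\alpha)$ is positive and achieved
if $\alpha\notin\{2p-n,np-n\}$. If
\begin{equation}\label{eq:range}
2p-n<\alpha<np-n
\end{equation}
and $q$ is subcritical, then $S_{p,q}(\alpha)$ is achieved too, see \cite{CM} for $p=2$ and
the appendix of \cite{MS} in general. Our starting point is Theorem 1.1 of
Musina \cite{M}: {\em if (\ref{eq:range}) holds, then any extremal for $S_{p,q}(\alpha)$,
or its opposite, is positive and superharmonic}. We strengthen its conclusion to radial symmetry
in a large set of parameters, and we show that its hypothesis can be weakened.

Under (\ref{eq:range}), problem (\ref{eq:S}) is equivalent to the Stein-Weiss inequality with kernel
$|x|^{-\beta/q}|x-y|^{2-n}|y|^{-\alpha/p}$. When both weights are nonincreasing, that is, when
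\begin{equation}\label{eq:Lieb}
0\le\frac\alpha p\le\eps,
\end{equation}
symmetry follows from rearrangements (Lieb \cite{L}) or moving planes (Jin and Li \cite{JL}).
For $p=2$, Deng and Tian \cite{DT} found the extremals explicitly on the curve $\alpha=\beta$, which
lies in this region. They also treat other operators, and they point out that no optimal result
on symmetry is available for (\ref{eq:S}). In the opposite direction, Caldiroli and Musina \cite{CM}
showed for $p=2$ that symmetry and positivity can both fail when $|\alpha-2|$ is large.

The first order Caffarelli-Kohn-Nirenberg inequalities are much better understood.
For $p=2$, the weights for which symmetry holds for every $q$ were identified in \cite{CC}, \cite{CW}.
The exact threshold was found in \cite{DEL} for $p=2$, and recently in \cite{FLZ} for $1<p<n$.
Our first result contains a second order counterpart of the theorem of Chou and Chu \cite{CC}.

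\begin{Theorem}\label{T:two}
Let $p=2$, $4-n<\alpha<n$ and
\begin{equation}\label{eq:eight}
(q-2)\big(n-2-|\alpha-2|\big)\le8.
\end{equation}
Then $S_{2,q}(\alpha)=S^{\rm rad}_{2,q}(\alpha)$. Moreover, every extremal is radially symmetric,
unless $q=2^{**}$ and $\alpha\in\{0,4\}$.
\end{Theorem}

The two exceptions are the translation invariant Sobolev inequality and its Kelvin transform.
If $n\ge5$ and $|\alpha-2|\ge2$, then (\ref{eq:eight}) holds for every $q\le2^{**}$. In particular,
Theorem \ref{T:two} settles the symmetry problem for $4-n<\alpha<0$ and for $4<\alpha<n$,
critical exponent included. In these intervals neither $\alpha$ nor $\hat\alpha$ ever satisfies (\ref{eq:Lieb}).
If instead $0<\alpha<4$, then symmetry is broken for $q$ close to $2^{**}$, see Proposition \ref{P:break}.
Therefore, for $n\ge5$ and $4-n<\alpha<n$,
$$
\text{\em the extremals for $S_{2,q}(\alpha)$ are radial for all $q\in(2,2^{**})$}
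\iff |\alpha-2|\ge2.
$$

Next we allow any $p>1$. Primes on exponents denote H\"older conjugates, and
$$
\lambda_-=\frac{\min\{2,q'\}}{\max\{2,p'\}}<1<\lambda_+=\frac{\max\{2,q\}}{\min\{2,p\}}~.
$$

\begin{Theorem}\label{T:p}
Assume (\ref{eq:range}) and let $q$ be subcritical. If
\begin{equation}\label{eq:cone}
-\frac{\lambda_-}{1-\lambda_-}\,\eps\le\frac\alpha p\le\frac{\lambda_+}{\lambda_+-1}\,\eps,
\end{equation}
or if $\hat\alpha$ satisfies the same inequalities, then every extremal for $S_{p,q}(\alpha)$ is radially symmetric.
\end{Theorem}

The interval (\ref{eq:cone}) contains (\ref{eq:Lieb}) in its interior. For $p\le2\le q$ it is described by
$\alpha+\beta\ge0$ and $\frac{\alpha}{p-1}+\frac\beta{q-1}\ge0$.

Our third result shows that (\ref{eq:range}) is not necessary for positivity, whatever
$p$ and $q$ are, even though the Green function changes sign just outside that interval.

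\begin{Theorem}\label{T:beyond}
In each of the following cases $S_{p,q}(\alpha)$ is achieved, and every extremal is
radially symmetric and has constant strict sign on $\R^n\setminus\{0\}$.
\begin{itemize}
\item[$i)$] The distance of $\alpha$ from $\{2p-n,np-n\}$ is positive and smaller than a
constant $\delta_0(n,p,q)>0$.
\item[$ii)$] $p=2$, $~n-2<|\alpha-2|<\sqrt{(n-1)^2+1}$, and $q$ is smaller than a constant $q_0(n,\alpha)>2$.
\end{itemize}
When (\ref{eq:range}) fails, the positive extremals are subharmonic on $\R^n\setminus\{0\}$.
\end{Theorem}

The bound $\sqrt{(n-1)^2+1}$ is optimal: above it, extremals change sign for $q$ close to $2$,
by the breaking positivity theorem of \cite{CM}. We do not locate the symmetry threshold
when (\ref{eq:eight}) fails, and we do not claim that (\ref{eq:cone}) is optimal.

\medskip

Theorems \ref{T:two} and \ref{T:p} use two classical tools. Polarization
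\cite{BT}, \cite{SW} shows that extremals are monotone in a polar angle. A Pohozaev identity for translations,
in the spirit of \cite{KW} and \cite{Mit}, gives a linear relation between two moments of an extremal.
(Spherical symmetrization and a moment identity also occur in \cite{FLZ}, for an isoperimetric problem.)
By themselves these tools only give back (\ref{eq:Lieb}). The new step is the comparison of the two moments
in Proposition \ref{P:key}. It rests on the positivity, on monotone functions, of an operator that lowers
the degree of spherical harmonics. The tools are developed in Sections \ref{S:notation} and \ref{S:system},
and the three theorems are proved in the remaining sections.

\section{Notation and preliminaries}\label{S:notation}

Let $\Z=\R\times\Sph$, with measure $ds\,d\sigma$, where $d\sigma$ is the rotation invariant
{\em probability} measure. We write
$$
\langle\f,\psi\rangle=\int_\Z\f\psi\,dsd\sigma~,\quad
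\bar\f(s)=\int_\Sph\f(s,\sigma)\,d\sigma~,\quad\tilde\f=\f-\bar\f .
$$
A function on $\Z$ is {\em radial} if $\tilde\f=0$. Convolutions are taken in $s$.
Let $\Pi_k$ be the orthogonal projection on spherical harmonics of degree $k$. The Poisson semigroup
$P_\tau=\sum_ke^{-k\tau}\Pi_k$, $\tau>0$, has a symmetric and strictly positive kernel.
If $Y$ is a homogeneous harmonic polynomial of degree $k$, then
\begin{equation}\label{eq:layer}
\int_\Sph\frac{Y(\sigma')}{|x-\sigma'|^{n-2}}\,d\sigma'=\frac{n-2}{2k+n-2}\,Y(x)\quad\text{for }|x|<1.
\end{equation}

\subsection{The Green operator}
We put
$$
H=\frac{n+\alpha}p-2,\quad K=n-2-H,\quad a=\frac\alpha p=\frac n{p'}-K,\quad b=\frac\beta q=\frac nq-H.
$$
Thus $a+b=\eps$, condition (\ref{eq:range}) means $H,K>0$, and $\alpha\mapsto\hat\alpha$ exchanges $H$ and $K$.
As in \cite{M} we write $u(x)=|x|^{-H}U(-\log|x|,x/|x|)$. Then $-\Delta u=|x|^{-H-2}LU$, where
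$$
L=(H+\partial_s)(K-\partial_s)-\Delta_\sigma=\sum_k(k+H+\partial_s)(k+K-\partial_s)\Pi_k .
$$
The quotient in (\ref{eq:S}) equals $|\Sph|^{1-p/q}\|LU\|_p^p/\|U\|_q^p$, and
the Kelvin transform becomes the reflection $s\mapsto-s$.

Assume $H>-1$, $H\ne0$ and $K>0$. Let $E(\tau)=e^{-H\tau}$ for $\tau\ge0$ and $E(\tau)=e^{K\tau}$ for $\tau\le0$.
The integrable fundamental solution of $(k+H+\partial_s)(k+K-\partial_s)$ is
\begin{equation}\label{eq:gk}
g_k(\tau)=\frac{e^{-k|\tau|}E(\tau)}{2k+n-2}\ \text{ if }k+H>0,\qquad
g_0(\tau)=\frac{E(\tau)-e^{-H\tau}}{n-2}\ \text{ if }H<0.
\end{equation}
For $z=(s,\sigma)$ and $z'=(s',\sigma')$ put
\begin{equation}\label{eq:kernel}
\mathcal G(z,z')=\frac1{n-2}\,\frac{E(s-s')}{|e^{-|s-s'|}\sigma-\sigma'|^{n-2}}~.
\end{equation}
Let $G_1$ be the operator with kernel $\mathcal G(z,z')-\frac{E(s-s')}{n-2}$, and let
$$Gf=g_0*\bar f+G_1f.$$
By (\ref{eq:layer}), $G_1=\sum_{k\ge1}g_k*\Pi_k$. If $H>0$, the kernel of $G$ is $\mathcal G$.

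The kernels of $G$ and $G_1$ are $O({\rm dist}(z,z')^{2-n})$ and decay exponentially in $|s-s'|$.
By the Young and Hardy-Littlewood-Sobolev inequalities, these operators and their adjoints map $L^r(\Z)$ into $L^t(\Z)$ if
\begin{equation}\label{eq:map}
0\le\frac1r-\frac1t<\frac2n~,\qquad\text{or}\qquad\frac1r-\frac1t=\frac2n\ \text{ and }\ 1<r<t<\infty.
\end{equation}
Projecting on spherical harmonics we see that $LGf=f$ for $f\in L^p$. We also see that $L$ is injective on $L^p$,
as no nontrivial combination of exponentials is in $L^p(\R)$.

Let $N$, $N_0$, $N_1$ be the norms from $L^p$ to $L^q$ of $G$, of the convolution with $g_0$ on $\R$, and of $G_1$. Then
$$
S_{p,q}(\alpha)=|\Sph|^{1-p/q}N^{-p},\qquad S^{\rm rad}_{p,q}(\alpha)=|\Sph|^{1-p/q}N_0^{-p},
$$
and $u$ is an extremal if and only if $f=LU$ maximizes $\|Gf\|_q/\|f\|_p$.

\begin{Lemma}\label{L:cont}
The norms $N,N_0,N_1$ are continuous functions of $q$ on the interval
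$\{q\in[p,\infty)~|~\frac1p-\frac1q\le\frac2n\}$.
\end{Lemma}

\begin{proof}
They are suprema of continuous functions of $q$, hence lower semicontinuous. By H\"older's inequality their
logarithms are finite convex functions of $1/q$, hence upper semicontinuous.
\end{proof}

\subsection{An operator on the sphere}
We call a function $\f$ on $\Sph$ {\em monotone} if $\f(\sigma)\ge\f(\sigma')$ whenever
$\sigma_1\ge\sigma_1'$. We define a bounded operator on $L^2(\Sph)$ by
$$J\f=\sum_{k\ge1}\Pi_{k-1}(\sigma_1\Pi_k\f).$$

\begin{Lemma}\label{L:J}
It holds that $(J+J^*)\f=\sigma_1\f$ and $JP_\tau=e^{-\tau}P_\tau J$. For smooth $\f$,
\begin{equation}\label{eq:J}
J\f(\sigma)=\int_\Sph\frac{(\sigma_1'-\sigma_1)(\f(\sigma')-\f(\sigma))}{|\sigma-\sigma'|^n}\,d\sigma'.
\end{equation}
In particular, $J\f>0$ if $\f$ is smooth, monotone and not constant.
\end{Lemma}

\begin{proof}
Let $Y$ be a homogeneous harmonic polynomial of degree $k$. The polynomial
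$x_1Y-|x|^2\frac{\partial_1Y}{2k+n-2}$ is harmonic. Hence $\sigma_1Y$ only has components of degrees $k\pm1$, and
$JY=\frac{\partial_1Y}{2k+n-2}$. The first two assertions follow.

Differentiating (\ref{eq:layer}), for $Y$ and for the constant $1$, we get
$$
\frac{\partial_1Y(r\sigma)}{2k+n-2}=\int_\Sph\frac{\sigma_1'-r\sigma_1}{|r\sigma-\sigma'|^n}
\,\big(Y(\sigma')-Y(\sigma)\big)\,d\sigma',\quad0<r<1.
$$
Since $2|r\sigma-\sigma'|\ge|\sigma-\sigma'|$, the integrand is dominated by the integrable function
$C|\sigma-\sigma'|^{2-n}$. Letting $r\to1$ gives (\ref{eq:J}) for $Y$. The general case follows, because the
expansion of a smooth function in spherical harmonics converges in $C^1$.
\end{proof}

\begin{Lemma}\label{L:powers}
If $\f$ is smooth, positive and monotone, and $r>1$, then
$$
\min\{2,r'\}\int_\Sph\f\,J(\f^{r-1})\,d\sigma\le\int_\Sph\sigma_1\f^rd\sigma\le
\max\{2,r\}\int_\Sph\f^{r-1}J\f\,d\sigma.
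$$
\end{Lemma}

\begin{proof}
Put $\psi=\f^{r-1}$, $A=\int\psi J\f$ and $B=\int\f J\psi$, so that $A+B=\int\sigma_1\f^r$.
The integrand in (\ref{eq:J}) is symmetric in $\sigma,\sigma'$. Thus
$$
A=\iint_{\sigma_1'>\sigma_1}\frac{\sigma_1'-\sigma_1}{|\sigma-\sigma'|^n}
\big(\f(\sigma')-\f(\sigma)\big)\big(\psi(\sigma')+\psi(\sigma)\big)\,d\sigma d\sigma',
$$
and $B$ is obtained by exchanging $\f$ and $\psi$. Write $\f(\sigma')/\f(\sigma)=e^{2y}$.
Both integrands vanish if $y=0$. For $y>0$, the integrand of $B$ divided by that of $A$ is
$\tanh((r-1)y)/\tanh y\le\max\{1,r-1\}$. Hence $B\le\max\{1,r-1\}A$, which gives both inequalities.
\end{proof}

\section{The Euler-Lagrange system}\label{S:system}

In this section (\ref{eq:range}) holds, either $q$ is subcritical or $p=2$, and $u$ is an extremal.
As $\mathcal G>0$, the maximizer $f=LU$ does not change sign; this is the theorem of \cite{M}.
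Since $q\ne p$, we can multiply $u$ by a constant so that the Euler-Lagrange equation reads
\begin{equation}\label{eq:system}
U=Gf,\quad V=G^*h,\qquad f=V^{p'-1},\quad h=U^{q-1},
\end{equation}
with positive $U\in L^q$ and $V\in L^{p'}$. Notice that $(p'-1)(q-1)>1$.
In this section the constants $C$ may depend on $u$.

\subsection{Regularity and decay}

\begin{Lemma}\label{L:bounded}
$U$ and $V$ are smooth and tend to $0$ uniformly as $|s|\to\infty$.
\end{Lemma}

\begin{proof}
It is enough to prove that $U,V$ are bounded. Elliptic estimates then show that they are Lipschitz on $\Z$,
so that they vanish at infinity, and smooth, since they are positive.

Let $\eps>0$. Assume $U\in L^{q/\theta}$ for some $\theta\in[0,1]$, that is, $h\in L^{q'/\theta}$, and put
$\theta_1=\max\{0,\theta-\eps/n\}$. Since
$$
0\le\frac\theta{q'}-\frac{\theta_1}{p'}\le\frac{2-\eps}n+\frac\eps{np'}<\frac2n,
$$
(\ref{eq:map}) gives $V\in L^{p'/\theta_1}$. In the same way, $V\in L^{p'/\theta}$ implies $U\in L^{q/\theta_1}$.
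Starting from $\theta=1$ we reach $\theta=0$ in finitely many steps.

If $p=2$ and $q=2^{**}$ we use the argument of Brezis and Kato \cite{BK}.
Fix $r\in(q,\infty)$ and put $W=U^{q-2}\chi_{\{U>M\}}$. Then $U-GG^*(WU)\in L^q\cap L^\infty$.
For large $M$ the norm $\|W\|_{n/4}$ is small, so that $\f\mapsto GG^*(W\f)$ is a contraction on $L^q$ and on
$L^q\cap L^r$, by (\ref{eq:map}). Hence $U\in L^r$. As $r$ is arbitrary, (\ref{eq:map}) gives $V,U\in L^\infty$.
\end{proof}

\begin{Lemma}\label{L:decay}
There exists $\mu>0$ such that $\bar U\le Ce^{-\mu|s|}$. Moreover,
\begin{equation}\label{eq:basic}
|\bar U'|+\bar V^{p'-1}\le C\bar U,\qquad|\bar V'|+\bar U^{q-1}\le C\bar V,
\end{equation}
and for every $\kappa\in(0,1)$
\begin{equation}\label{eq:osc}
|\tilde U|+|\nabla\tilde U|\le C_\kappa e^{-\kappa|s|}\bar U,\qquad
|\tilde V|+|\nabla\tilde V|\le C_\kappa e^{-\kappa|s|}\bar V.
\end{equation}
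\end{Lemma}

\begin{proof}
{\em Step 1: lower bounds.} With $\check E(\tau)=E(-\tau)$ we have
\begin{equation}\label{eq:means}
(n-2)\bar U=E*\bar f,\qquad(n-2)\bar V=\check E*\bar h.
\end{equation}
Since $\log E$ is Lipschitz, so are $\log\bar U$ and $\log\bar V$. By (\ref{eq:kernel}),
$U\ge2^{2-n}\bar U$ and $V\ge2^{2-n}\bar V$. Restricting the convolutions in (\ref{eq:means}) to $|s-s'|\le1$
we get (\ref{eq:basic}).

\smallskip
{\em Step 2: $U\le C\bar U$ and $V\le C\bar V$.} Let $0<\delta\le1$. By (\ref{eq:layer}),
$\int\mathcal G(z,z')d\sigma'\le1$. Splitting the integrals in (\ref{eq:system}) we find
$$
U\le C_\delta\bar U+2\delta\sup_{|s'-s|\le1}V^{p'-1},\qquad V\le C\bar V+2\sup_{|s'-s|\le1}U^{q-1},
$$
where the suprema also run over the sphere. As $U$ is bounded and $(p'-1)(q-1)>1$, these estimates and (\ref{eq:basic}) give
$$U\le C_\delta\bar U+C\delta\sup_{|s'-s|\le2}U.$$
Hence for $\eta>0$ the finite number $A_\eta=\sup U/(\bar U+\eta)$ satisfies $A_\eta\le C_\delta+C\delta A_\eta$,
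with constants independent of $\eta$. Choose $\delta$ small and let $\eta\to0$. The proof for $V$ is the same.

\smallskip
{\em Step 3: decay of $\bar U$.} Take $\mu>0$ with $\mu p<\min\{H,K\}$. For $j\ge1$ put
$w=\min\{e^{\mu|s|},j\}$ and $M_j=\sup w\bar U$. Notice that $w(s)\le e^{\mu|s-s'|}w(s')$.
Since $\bar U\to0$ at infinity, for any $\eta>0$ we have
$$\bar U^{q-1}\le(\eta M_j^{p-1}+C_\eta)\,w^{1-p}.$$
By (\ref{eq:means}) and Step 2 we infer first that $\bar V\le C(\eta M_j^{p-1}+C_\eta)w^{1-p}$, and then that
$M_j^{p-1}\le C(\eta M_j^{p-1}+C_\eta)$. For small $\eta$ this bounds $M_j$ independently of $j$.

\smallskip
{\em Step 4: proof of (\ref{eq:osc}).} The functions $\xi=\max_\sigma|\tilde U|/\bar U$ and
$\zeta=\max_\sigma|\tilde V|/\bar V$ are bounded, and $|\tilde f|\le C\bar f\zeta$, $|\tilde h|\le C\bar h\xi$, by Steps 1 and 2.
Moreover,
$$\int_\Sph\Big||e^{-\tau}\sigma-\sigma'|^{2-n}-1\Big|\,d\sigma'\le Ce^{-\tau}\quad\text{for }\tau>0.$$
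Thus $\tilde U=G_1\tilde f$ and $\tilde V=G_1^*\tilde h$ give
\begin{equation}\label{eq:xi}
\xi(s)\le C\!\int_\R e^{-|s-t|}\zeta(t)\pi_1(s,t)\,dt,\quad
\zeta(t)\le C\!\int_\R e^{-|t-r|}\xi(r)\pi_2(t,r)\,dr,
\end{equation}
where
$$
\pi_1(s,t)=\frac{E(s-t)\bar f(t)}{(n-2)\bar U(s)},\qquad\pi_2(t,r)=\frac{E(r-t)\bar h(r)}{(n-2)\bar V(t)}
$$
are probability densities in their second variables. Put $X=\bar V^{p'-1}/\bar U$ and $Y=\bar U^{q-1}/\bar V$.
They are bounded by (\ref{eq:basic}), and $X^{q-1}Y=\bar V^{(p'-1)(q-1)-1}\to0$ as $|s|\to\infty$. Hence $XY\to0$.
Separating the region $|s-t|+|t-r|\le R$ from its complement we get, for any $R>0$,
$$
\theta(s):=\iint e^{-(1-\kappa)(|s-t|+|t-r|)}\pi_1(s,t)\pi_2(t,r)\,drdt\le C_RX(s)Y(s)+e^{-(1-\kappa)R}.
$$
Therefore $\theta(s)\to0$ as $|s|\to\infty$.

Now let $w=\min\{e^{\kappa|s|},j\}$ and $M_j=\sup w\xi$. By (\ref{eq:xi}), $w\xi\le C\theta M_j\le M_j/2$
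outside a compact set that does not depend on $j$. Thus $M_j$ is bounded, that is, $\xi\le Ce^{-\kappa|s|}$.
By (\ref{eq:xi}) the same holds for $\zeta$. Finally, $L\tilde U=\tilde f=O(e^{-\kappa|s|}\bar U)$ and
$L^*\tilde V=\tilde h=O(e^{-\kappa|s|}\bar V)$, and interior gradient estimates complete the proof.
\end{proof}

\subsection{Monotonicity and a Pohozaev identity}

\begin{Lemma}\label{L:monotone}
After a rotation, $U,V,f,h$ are monotone on each sphere $\{s\}\times\Sph$.
\end{Lemma}

\begin{proof}
For $e\in\Sph$ let $\mathcal Z_e=\{\sigma\cdot e>0\}$, and let $z\mapsto z_e$ be the reflection across its boundary.
Put $\f^\pm(z)=\f(z)\pm\f(z_e)$ and $\mathcal G^\pm(z,z')=\mathcal G(z,z')\pm\mathcal G(z,z'_e)$ for $z,z'\in\mathcal Z_e$.
Then $\mathcal G^->0$ and
$$
2\langle Gf,h\rangle=\iint_{\mathcal Z_e\times\mathcal Z_e}
\big(\mathcal G^+h^+(z)f^+(z')+\mathcal G^-h^-(z)f^-(z')\big)\,dzdz'.
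$$
The pair $(f,h)$ maximizes $\langle Gf,h\rangle$ for given $\|f\|_p$ and $\|h\|_{q'}$.
Polarization, that is, moving the larger of the values at $z,z_e$ to $\mathcal Z_e$, preserves these norms and $f^+,h^+$.
It replaces $f^-,h^-$ by their absolute values. Hence $h^-(z)f^-(z')\ge0$ for all $z,z'\in\mathcal Z_e$.
If $h^-\equiv0$ then $f^-\equiv0$ by (\ref{eq:system}). In any case, $f^-$ does not change sign.

Let $m=\int_\Z e^{-|s|}\sigma f\,dsd\sigma$ and rotate so that $m=|m|e_1$. Since
$m\cdot e=\int_{\mathcal Z_e}e^{-|s|}(\sigma\cdot e)f^-$, we have $f^-\ge0$ whenever $m\cdot e\ge0$.
In this case $U^-=\int_{\mathcal Z_e}\mathcal G^-f^-\ge0$ as well.
Given $\sigma\ne\sigma'$ with $\sigma_1\ge\sigma_1'$, the choice $e=(\sigma-\sigma')/|\sigma-\sigma'|$ yields
$f(s,\sigma)\ge f(s,\sigma')$ and $U(s,\sigma)\ge U(s,\sigma')$. The functions $V,h$ are positive powers of $f,U$.
\end{proof}

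From now on we use these coordinates, and we introduce the moments
$$
I_1=\int_\R e^s\Big(\int_\Sph\sigma_1V^{p'}d\sigma\Big)ds,\qquad
I_2=\int_\R e^s\Big(\int_\Sph\sigma_1U^{q}\,d\sigma\Big)ds.
$$

\begin{Lemma}\label{L:Poh}
The moments are finite and $aI_1+bI_2=0$.
\end{Lemma}

\begin{proof}
Fix $\kappa\in(0,1)$ with $\kappa+\mu>1$. By Lemma \ref{L:decay}, $V^{p'}-\bar V^{p'}$ and $U^q-\bar U^q$ are
$O(e^{-\kappa|s|}\bar U\bar V)=O(e^{-(\kappa+\mu)|s|})$. As $\sigma_1$ has zero mean, $I_1,I_2$ are finite.

The functions $u=|x|^{-H}U$ and $v=|x|^{-K}V$ solve
$$
-\Delta u=|x|^{-ap'}v^{p'-1},\qquad-\Delta v=|x|^{-bq}u^{q-1}\qquad\text{in }\R^n\setminus\{0\}.
$$
Therefore the vector field
$$
\mathcal F=\partial_1u\nabla v+\partial_1v\nabla u+
\Big(\frac{|x|^{-ap'}v^{p'}}{p'}+\frac{|x|^{-bq}u^q}q-\nabla u\cdot\nabla v\Big)e_1
$$
satisfies ${\rm div}\,\mathcal F=-x_1|x|^{-n-2}(aV^{p'}+bU^q)$.
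Let $\mathcal F_0$ be the field built in the same way from $\bar U,\bar V$. Its normal component on
$\{|x|=e^{-s}\}$ is a multiple of $\sigma_1$, so that its flux vanishes. By Lemma \ref{L:decay} and $H+K+2=n$,
$$|\mathcal F-\mathcal F_0|\le C|x|^{-n}e^{-\kappa|s|}\bar U\bar V.$$
Thus the flux of $\mathcal F$ is $O(e^{s-(\kappa+\mu)|s|})$, which tends to $0$ as $s\to\pm\infty$.
The divergence theorem on annuli gives the identity.
\end{proof}

\subsection{Comparison of the moments}

\begin{Proposition}\label{P:key}
If $u$ is not radial, then $I_1,I_2>0$, and $\lambda=I_2/I_1$ satisfies
$$a+\lambda b=0,\qquad\lambda_-<\lambda<\lambda_+.$$
If in addition $p=2$ and $\alpha<4$, then $\lambda>1$.
\end{Proposition}

\begin{proof}
For $c>0$ and for functions $\f(s)=\f(s,\cdot)$ on $\Z$ we define $T\f(s)=e^sJ\f(s)$ and
$$
R_c\f(s)=\int_0^\infty e^{-c\tau}P_\tau\f(s-\tau)\,d\tau,\qquad
R_c^*\f(s)=\int_0^\infty e^{-c\tau}P_\tau\f(s+\tau)\,d\tau.
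$$
On nonnegative functions, Tonelli's theorem shows that the operators $R_c,R_d^*$ all commute,
that $R_c^*$ is adjoint to $R_c$, and that
\begin{equation}\label{eq:resolvent}
R_c=R_{c+2}+2R_{c+2}R_c.
\end{equation}
Comparing with (\ref{eq:gk}) we see that $G=R_HR_K^*$ and $G^*=R_H^*R_K$.
Since $J$ is bounded on $L^2(\Sph)$ and $JP_\tau=e^{-\tau}P_\tau J$, on bounded functions we have
$$TR_c=R_cT,\qquad TR_c^*=R_{c+2}^*T.$$
Consequently
\begin{equation}\label{eq:TU}
TU=R_HR_{K+2}^*Tf,\qquad TV=R_{H+2}^*R_KTh.
\end{equation}

By (\ref{eq:system}), none of $U,V,f,h$ is radial. Lemmata \ref{L:J} and \ref{L:monotone} show that
$TU,TV,Tf,Th$ are nonnegative and nontrivial, and that
\begin{equation}\label{eq:split}
I_1=\langle TV,f\rangle+\langle Tf,V\rangle,\qquad I_2=\langle Th,U\rangle+\langle TU,h\rangle.
\end{equation}
The four terms are positive, and they are finite by Lemma \ref{L:Poh}. From (\ref{eq:resolvent}) we get
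$$
U=R_{H+2}R_K^*(f+2R_Hf),\qquad V=R_{K+2}R_H^*h+2R_{K+2}V.
$$
We multiply the first equality by $Th$ and the second one by $Tf$, and we integrate. All functions involved are nonnegative.
Using (\ref{eq:TU}) we obtain
\begin{align}
\langle Th,U\rangle&=\langle TV,f\rangle+2\langle TV,R_Hf\rangle,\label{eq:id1}\\
\langle Tf,V\rangle&=\langle TU,h\rangle+2\langle Tf,R_{K+2}V\rangle.\label{eq:id2}
\end{align}
The last term in each line is positive and finite. Lemma \ref{L:powers}, applied on each sphere with
$(\f,r)=(V,p')$ and $(\f,r)=(U,q)$, now gives
\begin{gather*}
\frac{I_1}{\max\{2,p'\}}\le\langle TV,f\rangle<\langle Th,U\rangle\le\frac{I_2}{\min\{2,q'\}}~,\\
\frac{I_2}{\max\{2,q\}}\le\langle TU,h\rangle<\langle Tf,V\rangle\le\frac{I_1}{\min\{2,p\}}~.
\end{gather*}
Thus $\lambda_-<\lambda<\lambda_+$, while $a+\lambda b=0$ by Lemma \ref{L:Poh}.

If $p=2$ then $f=V$, and (\ref{eq:split})--(\ref{eq:id2}) yield
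$$
I_2-I_1=2\langle TV,(R_H-R_{K+2})V\rangle.
$$
For $\alpha<4$ we have $K+2-H=4-\alpha>0$. Hence $(R_H-R_{K+2})V>0$ and $I_2>I_1$.
\end{proof}

\section{Proof of Theorem \ref{T:two}}

Here $\hat\alpha=4-\alpha$, so we may assume $\alpha\le2$. Suppose that $u$ is a nonradial extremal,
and let $\lambda$ be as in Proposition \ref{P:key}. Then $1<\lambda<q/2$.

If $\alpha\le0$, then $a\le0$ and
$$0=a+\lambda b=\lambda\eps+(\lambda-1)|a|.$$
This forces $a=\eps=0$, which is the excluded case $\alpha=0$, $q=2^{**}$.

If $0<\alpha\le2$, then (\ref{eq:eight}) is equivalent to $\alpha+\beta\ge0$. On the other hand $b=-a/\lambda<0$, so that
$$0=a+\lambda b>a+\frac q2\,b=\frac{\alpha+\beta}2,$$
a contradiction. The statement about extremals is proved.

For subcritical $q$ extremals exist by \cite{CM}, and hence $S_{2,q}(\alpha)=S_{2,q}^{\rm rad}(\alpha)$.
If $q=2^{**}$ satisfies (\ref{eq:eight}), then so do all smaller exponents, and the equality follows from
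Lemma \ref{L:cont}. \qed

\medskip

The optimality claimed in the introduction is the case $p=2$ of the next result.
It is a second order version of a phenomenon found by Catrina and Wang \cite{CW}.

\begin{Proposition}\label{P:break}
Let $n>2p$, and let $\alpha$ lie strictly between $0$ and $\alpha_1=2p+n(p-2)$. Then
$S_{p,p^{**}}(\alpha)=S_{p,p^{**}}(0)$, and this infimum is not achieved for the exponent $\alpha$.
For all $q\le p^{**}$ close to $p^{**}$ it holds that $S_{p,q}(\alpha)<S_{p,q}^{\rm rad}(\alpha)$.
\end{Proposition}

\begin{proof}
Take $q=p^{**}$ and display the dependence on $\alpha$ by a subscript. Both $0$ and $\alpha_1$ satisfy (\ref{eq:range}),
and the Kelvin transform exchanges them. Thus $G_\alpha$ has the same norm $\mathcal N$ at $\alpha=0$ and at $\alpha=\alpha_1$.
By (\ref{eq:kernel}), $\mathcal G_\alpha=e^{-\alpha(s-s')/p}\,\mathcal G_0$.
Let $\theta=\alpha/\alpha_1\in(0,1)$. For nontrivial $f\in L^p$ and $h\in L^{q'}$, H\"older's inequality gives
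$$
|\langle G_\alpha f,h\rangle|<\Big(\iint\mathcal G_0|h||f|\Big)^{1-\theta}
\Big(\iint\mathcal G_{\alpha_1}|h||f|\Big)^\theta\le\mathcal N\|f\|_p\|h\|_{q'}.
$$
The first inequality is strict because $s-s'$ is not constant on a set of positive measure.
So the quotient in (\ref{eq:S}) is always larger than $S_{p,p^{**}}(0)$.
Concentrating functions in $C^\infty_c(\R^n)$ at a point of the unit sphere shows that
$S_{p,p^{**}}(\alpha)\le S_{p,p^{**}}(0)$. This proves the first statement.
Since $S^{\rm rad}_{p,p^{**}}(\alpha)$ is achieved, it is larger than $S_{p,p^{**}}(\alpha)$, and Lemma \ref{L:cont} concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{T:p}}

By the Kelvin transform we may assume that $\alpha$ satisfies (\ref{eq:cone}). Since $b=\eps-a$, this means that the
affine function $\lambda\mapsto a+\lambda b$ is nonnegative at $\lambda_-$ and at $\lambda_+$.
Its value at $1$ is $\eps>0$, so it is positive on $(\lambda_-,\lambda_+)$.
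By Proposition \ref{P:key} there is no nonradial extremal. \qed

\section{Proof of Theorem \ref{T:beyond}}

By the Kelvin transform we may assume that $0<|H|\le1/2$ in case $i)$. In case $ii)$ we have
$4HK=(n-2)^2-(\alpha-2)^2$, so that the hypothesis reads
\begin{equation}\label{eq:HK}
-\frac{n-1}2<HK<0,
\end{equation}
and we may assume $-1<H<0$. Put $\delta=|H|$. Let $g=g_0$ if $H>0$, and $g(\tau)=-g_0(-\tau)$ if $H<0$.
By (\ref{eq:gk}), $g\ge0$ on $\R$, $g>0$ on $(0,\infty)$, and
\begin{equation}\label{eq:g}
e^{\delta\tau}g(\tau)\ \text{ is nondecreasing},\qquad g(\tau)\ge c\,e^{-\delta\tau}\ \text{ for }\tau\ge1.
\end{equation}
In this section $c,C>0$ only depend on $n,p,q$. Our main task is to prove that
\begin{equation}\label{eq:goal}
\|Gf\|_q<N_0\|f\|_p\quad\text{for every nonradial }f\in L^p(\Z).
\end{equation}

\smallskip
{\em Step 1: (\ref{eq:goal}) implies the theorem.} It shows that $N=N_0$, which is achieved by \cite{Mrad},
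and that every maximizer is radial. After a reflection in $s$ if $H<0$, such an $f$ maximizes $\|g*f\|_q/\|f\|_p$.
Hence the continuous functions $|g*f|$ and $g*|f|$ coincide. It follows that $f$ does not change sign on any half-line
$(-\infty,s)$, and we can take $f\ge0$. Then $g*f>0$ near $+\infty$. By the Euler-Lagrange equation,
$f(s)^{p-1}$ is a positive multiple of $\int g(\tau)(g*f)^{q-1}(s+\tau)\,d\tau$. Thus $f>0$ and $g*f>0$ on $\R$.
So $u$ and $-\Delta u$ do not vanish, and they have opposite signs if $H<0$.

\smallskip
{\em Step 2: a criterion for $p\le2\le q$.} The map $\f\mapsto\bar\f$ is a conditional expectation.
The convexity inequality of Ricard and Xu \cite{RX} states that
$$
\|\f\|_r^2\ge\|\bar\f\|_r^2+(r-1)\|\tilde\f\|_r^2\quad\text{for }1<r\le2,
$$
and that the reverse inequality holds for $2\le r<\infty$. Applying it to $Gf$ and to $f$ we get
$$
\|Gf\|_q^2\le N_0^2\|f\|_p^2-\big((p-1)N_0^2-(q-1)N_1^2\big)\|\tilde f\|_p^2.
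$$
Therefore (\ref{eq:goal}) holds as soon as $(q-1)N_1^2<(p-1)N_0^2$.

\smallskip
{\em Step 3: case $ii)$.} For $p=q=2$ we have
$$
N_0=\|g\|_1=\frac1{|HK|},\qquad N_1\le\sup_{k\ge1}\|g_k\|_1=\frac1{(1+H)(1+K)}=\frac1{n-1+HK}.
$$
Thus $N_1<N_0$ by (\ref{eq:HK}). By Lemma \ref{L:cont}, Step 2 applies for $q$ close to $2$.

\smallskip
{\em Step 4: case $i)$ with $p\le2\le q$.} Let $\rho(\tau)=e^{-|\tau|/2}$. For $|H|\le1/2$ we have
$e^{-|\tau|}E(\tau)\le\rho(\tau)$. Hence the bounds on the kernel of $G_1$ are uniform in $H$, and
\begin{equation}\label{eq:G1}
N_1\le C,\qquad\|G_1f(s)\|_{L^2(\Sph)}\le\int_\R\rho(s-t)\|\tilde f(t)\|_{L^2(\Sph)}dt.
\end{equation}
By (\ref{eq:g}), $g*\chi_{(0,1/\delta)}\ge c/\delta$ on $(2/\delta,3/\delta)$. Thus
\begin{equation}\label{eq:N0}
N_0\ge c\,\delta^{\frac1p-\frac1q-1}\to\infty\quad\text{as }\delta\to0.
\end{equation}
Estimates (\ref{eq:G1}) and (\ref{eq:N0}) hold for all admissible $p,q$. If $p\le2\le q$, then Step 2 applies for small $\delta$.

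\smallskip
{\em Step 5: case $i)$ with $2<p<q$.} If $H<0$ we reflect in $s$, which does not affect (\ref{eq:G1}).
Let $\delta\le1/(8q)$, and let $f$ be nonradial with $\|f\|_p=1$. We put
$$
F(s)=\|f(s)\|_{L^p(\Sph)},\quad d=F-|\bar f|\ge0,\quad\Phi=g*F,\quad\Phi_0=g*|\bar f|,
$$
$$
D=1-\|\bar f\|_p^p,\qquad\Lambda=N_0^q-\|\Phi_0\|_q^q,\qquad W(s)=\int_\R g(\tau)\Phi(s+\tau)^{q-1}d\tau.
$$
Integrating $|x+y|^p\ge|x|^p+p|x|^{p-2}xy+c|y|^p$ with $x=\bar f$, $y=\tilde f$ we get
$0<c\|\tilde f\|_p^p\le D\le1$. In particular $\|G_1f\|_q^q\le CD$. Since $\|\Phi\|_q\le N_0$ and $\Phi_0\le\Phi$, we also have
\begin{equation}\label{eq:deficit}
\Lambda\ge\int_\R\Phi^{q-1}(\Phi-\Phi_0)=\int_\R Wd,\qquad\Lambda\ge N_0^qD,\qquad D\ge\int_\R F^{p-1}d.
\end{equation}

Next we estimate $Q=(\rho*\Phi^{q-1})^{1/(q-1)}$. By (\ref{eq:g}), $e^{\delta s}\Phi(s)$ is nondecreasing.
Hence $\|\Phi\|_\infty^q\le q\delta\|\Phi\|_q^q\le N_0^q$, and for every $\tau\in\R$
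$$
W(s)\ge c\,\Phi(s+\tau)^{q-1}\int_{|\tau|+1}^\infty e^{-\delta r-(q-1)\delta(r-\tau)}dr
\ge\frac c\delta\,e^{-|\tau|/4}\,\Phi(s+\tau)^{q-1}.
$$
It follows that
\begin{equation}\label{eq:Q}
Q\le CN_0,\qquad Q^{q-1}\le C\delta W.
\end{equation}
Now $\|\tilde f(s)\|_{L^2(\Sph)}^2\le F^2-\bar f^2\le2Fd$. Using (\ref{eq:G1}), H\"older's inequality and then
(\ref{eq:Q}), (\ref{eq:deficit}), we find
\begin{align*}
\int_\Z\Phi^{q-2}|G_1f|^2&\le C\int_\R(\rho*\Phi^{q-2})Fd\le C\int_\R Q^{q-2}Fd\\
&\le C\int_\R\big(Q^{q-1}+Q^{q-p}F^{p-1}\big)d\le C(\delta+N_0^{-p})\Lambda.
\end{align*}
In the third inequality we distinguished the sets $\{F\le Q\}$ and $\{F>Q\}$.
Finally we integrate
$$|x+y|^q\le|x|^q+q|x|^{q-2}xy+C(|x|^{q-2}y^2+|y|^q)$$
with $x=\overline{Gf}$ and $y=G_1f$. The linear term has zero integral and $|x|\le\Phi_0\le\Phi$, so that
$$
\|Gf\|_q^q\le N_0^q-\Lambda+C(\delta+N_0^{-p}+N_0^{-q})\Lambda.
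$$
As $\Lambda>0$, (\ref{eq:N0}) gives (\ref{eq:goal}) for small $\delta$.

\smallskip
{\em Step 6: case $i)$ with $p<q<2$.} The operator $G$ only depends on $n$ and $H$, and $G^*$ is its conjugate
by the reflection $s\mapsto-s$. Since $2<q'<p'$ and $\frac1{q'}-\frac1{p'}=\frac1p-\frac1q$, Step 5 applies to
$G^*:L^{q'}\to L^{p'}$, whose norm on radial functions is $N_0$. If $f$ is not radial, then neither is $h=|Gf|^{q-2}Gf$, and
$$
\|Gf\|_q^q=\langle f,G^*h\rangle<N_0\|f\|_p\|h\|_{q'}=N_0\|f\|_p\|Gf\|_q^{q-1}.
$$
This is (\ref{eq:goal}), and the proof is finished. \qed

\end{document}
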